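# Resurgence of the Wess–Zumino anomalous dimension and its singularities on the principal sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellon and Clavier located the possible Borel singularities of the anomalous dimension defined by the nonlinear Schwinger–Dyson equation of the massless Wess–Zumino model. They assumed that the Borel transform can be continued and that its singularities are algebraic or logarithmic. We prove endless continuation with no assumption. We then prove that every nonzero point of $\frac13\mathbb Z$ is a singularity on the principal sheet, and we find the leading term there. The exponent at $-n/3$ is $-5n/3$, and the singularity at $n/3$ is logarithmic. All leading coefficients are explicit in two Stokes constants, which we prove to be nonzero. We also prove Borel summability in every non-real direction of the open right half-plane.

## 1. Introduction

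Let
$$H(x,y)=\frac{\Gamma(1-x-y)\Gamma(1+x)\Gamma(1+y)}{\Gamma(2+x+y)\Gamma(1-x)\Gamma(1-y)}=\sum_{m,n\ge0} h_{mn}x^my^n .$$
The Schwinger–Dyson and renormalization group equations of [2] are
$$\gamma=a\sum_{m,n\ge0}h_{mn}\gamma_m\gamma_n,\qquad \gamma_0=1,\qquad \gamma_{n+1}=\gamma\,(1+3a\partial_a)\gamma_n. \tag{1}$$
They have a unique formal solution $\gamma=\sum_{n\ge1}c_na^n=a-2a^2+\cdots$. Its Borel transform is $\hat\gamma(\xi)=\sum_{n\ge0}c_{n+1}\xi^n/n!$.

### Previous results

- Bellon [1] obtained $c_{n+1}\simeq-(3n+2)c_n$ by replacing $H$ with its first poles.
- Bellon and Clavier [2] took the continuation of $\hat\gamma$ for granted and assumed its singularities to be algebraic or logarithmic. They deduced that these lie in $\frac13\mathbb Z$. They found the exponents $-5/3$ at $-1/3$, $-\frac23(n-1)$ at $-n/3$ for $n\ge2$, and $\frac23(n-1)$ at $n/3$.
- In [3] they computed a formal transseries for the positive axis. Its dominant terms sum to a Lambert function with a free parameter.
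- Clavier [4] (see also [5]) takes the resurgence of $\gamma$ as an input. From it he derives resurgence of the two-point function and bounds at infinity.
- Summability and resurgence are known for broad classes of finite systems of ordinary differential equations [6, 7]. These theorems do not cover (1), which has infinite order and a kernel with infinitely many polar lines.

I know of no earlier proof that $\hat\gamma$ is endlessly continuable, or that the predicted singularities are present.

### New results

**Theorem 1.** The series $\hat\gamma$ converges for $|\xi|<1/3$. It continues analytically along every rectifiable path that starts at $0$ and afterwards avoids $\frac13\mathbb Z$.

In particular $\hat\gamma(\xi/3)$ is holomorphic on the principal sheet
$$\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big).$$

**Theorem 2.** Put $d_n=(-2\pi i n)^{n-1}/n!$. There are **nonzero** real numbers $s_+,s_-$ such that, for every $n\ge1$, as $\xi\to n$ in $\Omega$ with $\operatorname{Im}\xi>0$,
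$$\hat\gamma(\xi/3)=-d_n\,s_+^n\log(n-\xi)+O(1),$$
$$\hat\gamma(-\xi/3)=d_n\,s_-^n\,\Gamma(5n/3)\,(n-\xi)^{-5n/3}\big(1+O(|n-\xi|^{1/2})\big),$$
with principal branches. Moreover
$$c_{n+1}=s_-\,(-3)^n\,\Gamma(n+5/3)\,\big(1+O(1/n)\big).$$

**Theorem 3.** For every $\delta>0$ there is $C$ such that $|\hat\gamma(\xi)|\le Ce^{C|\xi|}$ for $\delta\le|\arg\xi|\le\pi/2-\delta$.

Theorem 1 supplies the input of [4], and Theorem 2 shows that no nonzero point can be removed from its singular set. Theorem 2 proves the Lambert law of [3] and gives its counterpart on the negative axis.

Theorem 2 also shows that for $n\ge2$ the exponents of [2] are not the leading ones on the principal sheet. They belong to the linearized equation (Lemma 6) and are dominated by the $n$-th power of the first singularity.

We do not settle the suggestion of [2] that $\hat\gamma$ is bounded on non-real rays, and we do not revisit its results on zeta values.

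## 2. An exact reduction to a first-order system

Put $z=1/(3a)$, $b=\gamma/a$ and $D_j=b\cdot\big(\frac j{3z}-\partial_z\big)$. Then $\gamma_n=D_1^n1$ and $D_2(f_1f_2)=(D_1f_1)f_2+f_1D_1f_2$. Also
$$H(x,y)=g(x)g(y)k(x+y),\qquad g(x)=\frac{\Gamma(1+x)}{\Gamma(1-x)},\qquad k(x)=\frac{\Gamma(1-x)}{\Gamma(2+x)}.$$
So (1) is the following identity in $\mathbb C[[1/z]]$:
$$b=k(D_2)\big[(g(D_1)1)^2\big]. \tag{2}$$

For $\sigma=\pm1$, equation (2) remains true when $b(z),g(x),k(x)$ are replaced by $b(\sigma z),g(\sigma x),k(\sigma x)$. **In §§2–4 we fix $\sigma$ and make this replacement.** Then $b=1-\frac{2\sigma}{3z}+\cdots$ and $g(0)=k(0)=1$. All poles of $g$ and $k$ are simple.

- If $\sigma=+$, the poles of $g$ are the negative integers and those of $k$ are the positive integers. Also $\operatorname{Res}_1k=-\frac12$, and $g(n)=0$ for $n\ge1$.
- If $\sigma=-$, the poles of $g$ are the positive integers and those of $k$ are the negative integers. Also $\operatorname{Res}_1g=-1$, $k(1)=1$, and $k(n)=0$ for $n\ge2$.

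Fix an integer $N\ge2$ and put $R=N+\frac12$. Let $K_g$ consist of the circle $|\zeta|=R$ and the poles of $g$ inside it. Define $K_k$ likewise. The residue theorem gives finite complex measures $\mu$ on $K_g$ and $\nu$ on $K_k$ with
$$g(x)=\mu\Big(\frac1{\zeta-x}\Big),\qquad k(x)=\nu\Big(\frac1{\zeta-x}\Big)\qquad(|x|<R,\ x\text{ not a pole}).$$
The mass at a pole is minus the residue.

Define $F=\sum_n\zeta^{-n-1}D_1^n1$, $U=\mu(F)$ and $L=\sum_n\zeta^{-n-1}D_2^n(U^2)$. Here $F$ and $L$ are formal series in $1/z$ with coefficients in $C(K_g)$ and $C(K_k)$. Equation (2) becomes
$$(\zeta-D_1)F=1,\qquad(\zeta-D_2)L=U^2,\qquad U=\mu(F),\qquad b=\nu(L). \tag{3}$$
Such resolvents appear in [1, 2]. Keeping the circle makes (3) exact for every $N$, and the circle does not obstruct Borel paths of length less than $R$.

For series in $1/z$, a hat denotes the Borel transform $z^{-n-1}\mapsto\xi^n/n!$, with the constant term dropped. Put $\beta=b/z$, so that $\hat\beta(\xi)=\hat\gamma(\sigma\xi/3)$. With $\hat b=\nu(\hat L)$ and $\hat U=\mu(\hat F)$, system (3) reads
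$$\begin{aligned}
\hat\beta&=1+1*\hat b,\\
(\zeta-\xi)\hat F-\tfrac1{3\zeta}\hat\beta&=\tfrac13\hat\beta*\hat F+\hat b*(\xi\hat F),\\
(\zeta-\xi)\hat L-2\hat U-\tfrac2{3\zeta}\hat\beta&=\hat U*\hat U+\tfrac23\hat\beta*\hat L+\hat b*(\xi\hat L).
\end{aligned}$$
For $Y=(\hat\beta,\hat F,\hat L)$, with values in the Banach space $\mathbb C\times C(K_g)\times C(K_k)$, we write this as
$$M(\xi)Y=(1,0,0)+Q(Y). \tag{4}$$
We use two features of (4).

- $M$ is triangular and the poles of $g$ and $k$ are distinct. So $M^{-1}$ is meromorphic in $|\xi|<R$, with only simple poles, at $\pm1,\dots,\pm N$.
- $Q(Y)$ is a finite sum of convolutions $p*q$ with $p$ scalar. Each factor is a constant or has the form $\Lambda(\xi)Y(\xi)$, where $\Lambda$ is a polynomial with bounded operators as coefficients.

On a disc $|\xi|<\ell_0$ we have $\|p*q\|_\infty\le\ell_0\|p\|_\infty\|q\|_\infty$. For small $\ell_0<1$, the contraction principle therefore gives a holomorphic solution of (4) on this disc. Equation (4) determines its Taylor coefficients recursively, so this solution is our $Y$.

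## 3. Proof of Theorem 1

Call a path $\omega:[0,T]\to\mathbb C$, parametrized by arc length, *admissible* if $\omega(0)=0$ and $\omega(t)\notin\mathbb Z$ for $t\ge1$. Such a path never meets $\mathbb Z\setminus\{0\}$. Call a germ at $0$ *$\ell$-continuable* if it continues along every admissible path of length less than $\ell$.

The next lemma shows that, slightly beyond the known range, a convolution is linear in the unknown values. Its first phase is the deformation of Kamimoto and Sauzin [8]. The second phase freezes points that would leave the known range.

**Lemma 4.** Let $p,q$ be $\ell$-continuable germs, with $p$ scalar and $q$ Banach-valued. Let $\omega:[0,T']\to\mathbb C$ be admissible, and suppose
$$0<T<\ell,\qquad T\le T'<T+\min(1,T).$$
Let $p_x,q_x$ be the germs at $x=\omega(T)$ obtained by continuation along $\omega$. Then $p*q$ continues along $\omega|_{[0,T]}$, and the germ at $x$
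$$(p*q)(\xi)-\int_x^\xi\big[p_x(\eta)q(\xi-\eta)+p(\xi-\eta)q_x(\eta)\big]d\eta \tag{5}$$
continues along $\omega|_{[T,T']}$.

*Proof.* In $\mathbb R\times\mathbb C$ put $\Sigma=[1,\infty)\times\mathbb Z$ and $\tilde\omega(t)=(t,\omega(t))$. Admissibility means that $\tilde\omega$ avoids $\Sigma$.

Fix $0<t_0<\min(1,T)$. For $s\in[0,1]$ and $t\le t_0$, put $X_1(t,s)=s\,\tilde\omega(t)$ and $X_2(t,s)=(1-s)\tilde\omega(t)$. For $t\ge t_0$, solve
$$\partial_tX_j=\frac{d(X_j)}{d(X_1)+d(X_2)}\,\tilde\omega'(t),\qquad X_1+X_2=\tilde\omega(t).$$
Here $d$ is the distance to a closed set $Z$, which depends on the phase:

- in phase 1, $t_0\le t\le T$, take $Z=\Sigma\cup\{0\}$;
- in phase 2, $T\le t\le T'$, take $Z=\Sigma\cup([T,\infty)\times\mathbb C)$.

The denominator is at least $\operatorname{dist}(\tilde\omega(t),Z+Z)$. In phase 1, $Z+Z=Z$. In phase 2, a point of $Z+Z$ lies in $\Sigma$ or has first coordinate at least $T+\min(1,T)$. So the denominator is bounded below in both phases. The vector field is thus bounded, and Lipschitz in $X_1$. The solution exists throughout and is Lipschitz in $s$.

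Since $|\partial_td(X_j)|\le C\,d(X_j)$, during each phase a point $X_j$ in $Z$ stays fixed, and a point outside $Z$ stays outside. Write $X_j=(\ell_j,\eta_j)$. It follows that $X_j\notin\Sigma$ and $\ell_j\le T$ at all times.

Moreover $\ell_j(t,s)$ is the length of the path $\eta_j(\cdot,s)|_{[0,t]}$. After reparametrization, these paths are admissible and shorter than $\ell$. Continue $p$ along $\eta_1(\cdot,s)$ and $q$ along $\eta_2(\cdot,s)$. The resulting germs agree for nearby $(t,s)$. By compactness they have a common radius of convergence.

For $\xi$ near $\omega(t)$, use these germs to define $J_t(\xi)=\int p(\eta)q(\xi-\eta)\,d\eta$. The path of integration is

- $s\mapsto\eta_1(t,s)+s(\xi-\omega(t))$ in phase 1, which runs from $0$ to $\xi$;
- $s\mapsto\eta_1(t,s)+(1-s)(\xi-\omega(t))$ in phase 2, which runs from $\xi-x$ to $x$.

Within each phase the endpoints do not depend on $t$. By Cauchy's theorem, the germs $J_t$ form an analytic continuation along $\omega$. In phase 1 they continue $p*q$. At $t=T$, the phase 2 integral is the phase 1 integral with its two end pieces removed, and this is (5). ∎

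We now show that $Y$ is $R$-continuable. It is $\ell_0$-continuable by §2. Suppose it is $\ell$-continuable with $\ell\ge\ell_0$. Let $\omega$ be admissible of length $T'$, where $\ell\le T'<\min(\ell+\ell_0/4,R)$.

Apply Lemma 4 with $T=T'-\ell_0/4$ to each convolution in (4). Near $x=\omega(T)$ we obtain
$$M(\xi)Y(\xi)=r(\xi)+\int_x^\xi\mathcal K(\xi,\eta)Y(\eta)\,d\eta ,$$
where $r$ continues along $\omega|_{[T,T']}$. The kernel involves only the initial germ of $Y$, evaluated at $\xi-\eta$. So it is holomorphic for $|\xi-x|,|\eta-x|<\ell_0/2$.

Glue a chain of small discs along $\omega|_{[T,T']}$ into a simply connected Riemann surface, lying over $|\xi-x|<\ell_0/2$, on which $r$ and $M^{-1}$ are holomorphic. The equation above is a linear Volterra equation on this surface. Its Picard series converges locally uniformly, since the $m$-th term is $O(C^m/m!)$. By local uniqueness, the sum continues $Y$.

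Thus $Y$ is $\min(\ell+\ell_0/4,R)$-continuable, and after finitely many steps it is $R$-continuable. The component $\hat\beta(\xi)=\hat\gamma(\sigma\xi/3)$ does not depend on $N$. Letting $N\to\infty$ proves Theorem 1. ∎

## 4. The form of the singularities

### 4.1. Boundary values

We first show that
$$\|Y(re^{i\theta})\|\le C\theta^{-C}\qquad(0\le r\le N+\tfrac14,\ \ 0<\theta\le\pi/4).$$
The function $Y$ is bounded on $|\xi|\le\frac12$. Suppose the estimate holds for $r\le\rho$, where $\rho\ge\frac12$, and let $\rho\le r\le\min(\rho+\frac12,N+\frac14)$. In each convolution, either both arguments have modulus at most $\rho$, or one has modulus at most $\frac12$. Hence $y(r)=\|Y(re^{i\theta})\|$ satisfies
$$y(r)\le\frac C{\Delta(r)}\Big(\theta^{-C}+\int_\rho^ry\Big),\qquad\Delta(r)=\operatorname{dist}(re^{i\theta},\mathbb Z\setminus\{0\}).$$
We have $\Delta\ge\theta/2$ and $\int dr/\Delta=O(\log(2/\theta))$. Gronwall's inequality completes the induction.

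Consequently $Y$ has a distributional boundary value $Y(\xi+i0)$ on $[0,N+\frac14)$ [9, §3.1]. Extend it by zero to $\xi<0$. Convolution of distributions supported in $[0,\infty)$ is continuous, so the boundary value satisfies (4). We represent the constant terms of $b,F,L,U$ by multiples of the Dirac mass at $0$.

Fix $\vartheta\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$. For a distribution $X$ supported in $[0,\infty)$ and smooth off the integers, put
$$X_n(z)=\big\langle X,\ \vartheta(\xi-n)e^{-z(\xi-n)}\big\rangle\qquad(z\in i\mathbb R,\ 0\le n\le N).$$
We work modulo Schwartz functions of $z$ and modulo $t^{N+1}$, where $t$ is an indeterminate.

The distribution $X$ is the sum of its pieces $\vartheta(\xi-n)X$ and a smooth function. Therefore $X\mapsto\sum X_nt^n$ turns convolution into multiplication. It turns multiplication by $-\xi$ into
$$\partial=\partial_z-t\partial_t .$$
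So the images of $b,F,L,U$, denoted by the same letters, satisfy (3) with $\partial$ in place of $\partial_z$.

Let $\mathcal S^\alpha$ be the space of *symbols of order $\alpha$*: smooth functions with $\|\partial_z^jX\|=O(|z|^{\alpha-j})$ at infinity for all $j$. The coefficients of $t^0$ are symbols, and their asymptotic expansions are the original formal series.

**All the $Y_n$ are symbols.** Let $\mathcal S^\alpha_J$ be defined by the same estimates for $j\le J$ only. Multiplication by a test function of $\xi$ acts as convolution with a Schwartz function of $z$, so it preserves $\mathcal S^\alpha_J$.

Suppose $Y_m$ is a symbol for $m<n$. The distribution $Y$ has finite order, so $Y_n\in\mathcal S^\alpha_0$ for large $\alpha$. In $Q(Y)_n$, the terms containing $Y_n$ have a second factor in $\mathcal S^{-1}$. The remaining terms lie in $\mathcal S^{\alpha-1}$ if $\alpha$ is large.

Multiply (4) by $(\xi-n)M(\xi)^{-1}$, which is holomorphic near $n$. We find that $Y_n\in\mathcal S^\alpha_J$ implies $\partial_zY_n\in\mathcal S^{\alpha-1}_J$, hence $Y_n\in\mathcal S^\alpha_{J+1}$. Therefore $Y_n\in\mathcal S^\alpha$.

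For $n\ge1$, $Y_n$ decreases rapidly as $z\to-i\infty$, because it comes from a boundary value from the upper half-plane [9, §8.1]. **From now on we consider only $z\to+i\infty$.**

**Proposition 5.** Let $\lambda=0$ if $\sigma=+$, and $\lambda=5/3$ if $\sigma=-$. There is $S\in\mathbb C$ such that, for all $n\ge1$,
$$b_n-\frac{(-n)^{n-1}}{n!}S^nz^{n\lambda}\in\mathcal S^{n\lambda-1/2}.$$
For $n=1$ the difference lies in $\mathcal S^{\lambda-1}$. If $S=0$, then $\hat b|_{[0,1)}$ extends smoothly to $[0,1]$.

The proof occupies §§4.2–4.3. Since $b$ does not depend on $N$, it suffices to treat $n\le N$.

### 4.2. The linearized equations

For $1\le n\le N$, consider the following equations for symbols $f,l$ with values in $C(K_g),C(K_k)$:
$$\big[\zeta+b_0(\partial_z-n-\tfrac1{3z})\big]f=\nu(l)\,(\tfrac1{3z}-\partial_z)F_0+p, \tag{6a}$$
$$\big[\zeta+b_0(\partial_z-n-\tfrac2{3z})\big]l=\nu(l)\,(\tfrac2{3z}-\partial_z)L_0+2U_0\,\mu(f)+q. \tag{6b}$$
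The *resonant component* of $(f,l)$ is $x=l|_{\zeta=n}$ if $\sigma=+$, and $x=f|_{\zeta=n}$ if $\sigma=-$. That of $(p,q)$ is defined in the same way. Put

- $\lambda_n=-\frac23(n-1)$ if $\sigma=+$;
- $\lambda_1=\frac53$, and $\lambda_n=\frac13(2n+1)$ for $n\ge2$, if $\sigma=-$.

In both cases $\lambda_1=\lambda$, and $\lambda_n<n\lambda-\frac12$ for $n\ge2$.

**Lemma 6.** Let $f,l\in\mathcal S^\alpha$ solve (6), with $p,q\in\mathcal S^{\alpha'}$ and $\alpha-1\le\alpha'\le\alpha$. If $\sigma=+$, assume also $p\in\mathcal S^{\alpha'-1}$.

(a) There is a constant vector $v$ with $(f,l)-xv\in\mathcal S^{\alpha'}$.

(b) If the resonant component of $(p,q)$ lies in $\mathcal S^{\alpha'-1}$ and $\alpha'\ne\lambda_n$, then $x\in\mathbb Cz^{\lambda_n}+\mathcal S^{\alpha'}$.

*Proof.* Each bracket in (6) is $\zeta-n$ plus an operator that lowers the order by one. Also $F_0$ and $L_0$ lie in $1/\zeta+\mathcal S^{-1}$. For (b) it suffices to prove
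$$(\partial_z-\lambda_n/z)\,x\in\mathcal S^{\alpha'-1} \tag{7}$$
and then to integrate $\partial_z(z^{-\lambda_n}x)$.

Let $\sigma=+$. Then $\zeta-n$ is invertible on $K_g$. Equation (6a) gives first $f\in\mathcal S^{\alpha-1}$, and then, modulo $\mathcal S^{\alpha'-1}$,
$$f\equiv\frac{\nu(l)}{3z\zeta(\zeta-n)},\qquad\mu(f)\equiv\frac{\nu(l)}{3z}\cdot\frac{g(n)-g(0)}n=-\frac{\nu(l)}{3nz}.$$
By (6b), $l\in\mathcal S^{\alpha'}$ away from $\zeta=n$, which proves (a). At $\zeta=n$, the first two terms on the right of (6b) cancel modulo $\mathcal S^{\alpha'-1}$. The left side is congruent to $\big(\partial_z+\frac{2(n-1)}{3z}\big)x$. This gives (7).

Let $\sigma=-$. By (6a), $f\in\mathcal S^{\alpha'}$ away from $\zeta=n$. Then (6b) gives, modulo $\mathcal S^{\alpha'}$,
$$l\equiv\frac{2\mu(\{n\})\,x}{\zeta-n},\qquad\nu(l)\equiv2k(n)\mu(\{n\})\,x,$$
which proves (a). At $\zeta=n$, equation (6a) becomes
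$$\Big(\partial_z-\frac{2n+1}{3z}\Big)x\equiv\frac{2k(n)\mu(\{n\})}{3nz}\,x\pmod{\mathcal S^{\alpha'-1}}.$$
Since $k(1)=\mu(\{1\})=1$ and $k(n)=0$ for $n\ge2$, this is (7). ∎

The pair $(F_1,L_1)$ solves (6) with $n=1$ and $p=q=0$. Apply Lemma 6 repeatedly with $\alpha'=\alpha-1$, starting from a large $\alpha\notin\lambda+\mathbb Z$. This gives $(F_1,L_1)\in\mathcal S^\lambda$. One more application gives a constant $C_1$ with
$$x\in C_1z^\lambda+\mathcal S^{\lambda-1},\qquad(F_1,L_1)\in C_1z^\lambda v+\mathcal S^{\lambda-1}. \tag{8}$$
Define $S=C_1/2$ if $\sigma=+$, and $S=2C_1$ if $\sigma=-$.

If $S=0$, further iteration shows that $(F_1,L_1)$ decreases rapidly. The boundary value of $\hat b$ is then smooth at $1$. This is the last assertion of Proposition 5.

### 4.3. The nonlinear terms

Write $X=\mathcal O(\alpha)$ if $X_n\in\mathcal S^{n\lambda+\alpha}$ for all $n\le N$. Following [3], introduce the Lambert series
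$$W=\sum_{n\ge1}\frac{(-n)^{n-1}}{n!}(Sz^\lambda t)^n,\qquad(1+W)\,t\partial_tW=W.$$
If $b^*=1+W+\mathcal O(-1)$ and $D_j^*=b^*(\frac j{3z}-\partial)$, then
$$D_j^*(z^\alpha W^m)=m\,z^\alpha W^m+\mathcal O(\alpha-1),\qquad D_j^*1=\frac{j(1+W)}{3z}+\mathcal O(-2). \tag{9}$$

We define an approximate solution of (3). For both signs put
$$F^*=\frac1\zeta+\frac1{3z\zeta}\Big(\frac1\zeta+\frac W{\zeta-1}\Big)\qquad(\zeta\ne1).$$
If $\sigma=+$, put
$$L^*=\frac1\zeta+\frac2{3z\zeta}\Big(g'(0)+\frac1\zeta-W\Big)+2W\,\mathbf 1_{\zeta=1}.$$
If $\sigma=-$, put
$$F^*|_{\zeta=1}=1+\frac W2,\qquad L^*=\frac1\zeta+\frac W{\zeta-1}+\frac{W^2}{4(\zeta-2)}.$$

Let $U^*=\mu(F^*)$ and $b^*=\nu(L^*)$. Define the residuals
$$r_F=1-(\zeta-D_1^*)F^*,\qquad r_L=(U^*)^2-(\zeta-D_2^*)L^*.$$
The values of $g$ and $k$ listed in §2, together with (9), give the following.

| | $\sigma=+$ | $\sigma=-$ |
|---|---|---|
| $U^*$ | $1+(g'(0)-W)/(3z)$ | $1+W/2+\mathcal O(-1)$ |
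| $b^*$ | $1+W+\mathcal O(-1)$ | $1+W$ |
| $r_F$ | $\mathcal O(-2)$ | $\mathcal O(-1)$, and $\mathcal O(-2)$ for $\zeta\ne1$ |
| $r_L$ | $\mathcal O(-1)$, and $\mathcal O(-2)$ for $\zeta\ne1$ | $\mathcal O(-1)$ |

Put $f=F-F^*$, $l=L-L^*$ and $\nabla_j=\frac j{3z}-\partial$. Subtraction gives
$$\begin{aligned}
\zeta f-(b^*+\nu(l))\nabla_1f&=\nu(l)\nabla_1F^*+r_F,\\
\zeta l-(b^*+\nu(l))\nabla_2l&=\nu(l)\nabla_2L^*+(2U^*+\mu(f))\mu(f)+r_L.
\end{aligned} \tag{10}$$

Let $j$ range over the integers with $\max(n,1)<j\le N$. Call the following components *$n$-sharp*:

- all of $f$, and the values $l|_{\zeta=j}$, if $\sigma=+$;
- the values $f|_{\zeta=j}$, if $\sigma=-$.

An $n$-sharp component is $m$-sharp for every $m\le n$.

**Claim.** For $0\le n\le N$ we have $(f_n,l_n)\in\mathcal S^{n\lambda-1/2}$, and its $n$-sharp components lie in $\mathcal S^{n\lambda-3/2}$.

For $n=0$ this follows from the formal expansions
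$$F=\frac1\zeta+\frac1{3z\zeta^2}+\cdots,\qquad L=\frac1\zeta+\frac2{3z\zeta}\Big(g'(0)+\frac1\zeta\Big)+\cdots.$$

Assume the claim below $n$. The coefficient of $t^n$ in (10) is (6) for $(f_n,l_n)$, with sources $p,q$ that involve only the approximate solution and the $f_m,l_m$ with $m<n$. Hence $p,q\in\mathcal S^{n\lambda-1/2}$.

The $(n-1)$-sharp components of $(p,q)$ lie in $\mathcal S^{n\lambda-3/2}$. Indeed, in those components:

- the residual is $\mathcal O(-2)$;
- the factor $\nabla_1F^*$ or $\nabla_2L^*$ is $\mathcal O(-1)$;
- the errors of index $m<n$ lie in $\mathcal S^{m\lambda-3/2}$, and so does $\mu(f_m)$ when $\sigma=+$.

If $n=1$, then $(f_1,l_1)\in\mathcal S^\lambda$. By (8) and the choice of $S$, its resonant component lies in $\mathcal S^{\lambda-1}$. Lemma 6(a) gives $(f_1,l_1)\in\mathcal S^{\lambda-1/2}$.

If $n\ge2$, the resonant component is $(n-1)$-sharp, so both parts of Lemma 6 apply with $\alpha'=\max(\alpha-1,n\lambda-\frac12)$. Since $\lambda_n<n\lambda-\frac12$, they lower the order of $(f_n,l_n)$ from $\alpha$ to $\alpha'$. After finitely many steps the order is $n\lambda-\frac12$.

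Finally, divide the $n$-sharp components of (6) by $\zeta-n$, treating (6a) before (6b). This gains one more order and proves the claim.

Thus $b=b^*+\nu(l)=1+W+\mathcal O(-\frac12)$. Together with (8), this proves Proposition 5. ∎

### 4.4. Return to the Borel plane

We have $\beta_n=b_n/z$. For $\xi$ near $n$ with $\operatorname{Im}\xi>0$,
$$\hat\beta(\xi)=\frac1{2\pi i}\int_i^{i\infty}\frac{b_n(z)}z\,e^{z(\xi-n)}dz+O(1).$$
Indeed, the difference between $\hat\beta$ and the integral is holomorphic and grows at most polynomially towards the real axis. By Fourier inversion its boundary value is smooth near $n$, so it is bounded there.

Up to $O(1)$, the integral $\int_i^{i\infty}z^{s-1}e^{z(\xi-n)}dz$ equals $\Gamma(s)(n-\xi)^{-s}$ for $s>0$, and $-\log(n-\xi)$ for $s=0$.

A symbol of order $s-1$ contributes $O(1)$ if $s<0$. If $s>0$ it contributes $O(|n-\xi|^{-s})$: split the integral at $|z|=|n-\xi|^{-1}$ and integrate the tail by parts.

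Proposition 5 now gives the two local expansions in Theorem 2, with $s_\sigma=S/(2\pi i)$ and absolute errors $O(1)$ and $O(|n-\xi|^{1/2-5n/3})$. Letting $\xi\uparrow1$ along the real axis shows that $s_\sigma$ is real.

For $n=1$ and $\sigma=-$, the error is $O(|1-\xi|^{-2/3})$. By complex conjugation, the estimates at $\pm1$ hold in full slit neighbourhoods in $\Omega$. The transfer theorem of Flajolet and Odlyzko [10] then gives
$$\frac{c_{n+1}}{3^nn!}=s_-(-1)^n\frac{\Gamma(n+5/3)}{n!}+O(n^{-1/3}).$$
To finish Theorem 2, it remains to show that $s_\pm\ne0$.

## 5. The Stokes constants do not vanish

We return to the original $b,g,k$ of (2). By Theorem 1, $\hat b=\hat\beta'$ is holomorphic on $\Omega$. We use a version of the modified Borel transform of Brown, Yaffe and Zhai [11]. It turns (2) into an integral equation with a positive kernel.

Put $\kappa=2/3$. Define $w=z+\kappa\log z+\chi(z)$, with $\chi\in z^{-1}\mathbb R[[1/z]]$, by $dw/dz=1/b$. For $\alpha>0$ and $f\in\mathbb C[[1/z]]$, define a formal power series in $\xi$ by
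$$T_\alpha f(\xi)=\sum_{j\ge0}\frac{e_j(\xi)\,\xi^j}{\Gamma(\alpha+j-\kappa\xi)},\qquad\text{where}\quad\frac{f\,e^{\xi\chi}}b=\sum_{j\ge0}e_j(\xi)z^{-j}.$$
Put
$$A=T_{1/3}1,\qquad B=T_{2/3}b,\qquad A_\xi(s)=s^{-2/3-\kappa s\xi}A(s\xi).$$
For use in §6, define the formal series $u=z+O(1/z)$ by $u+\kappa\log u=w$. Let $\psi(u)=u^{-2/3}z^{-1/3}$. This is a power series in $1/u$, and we write $\hat\psi$ for its Borel transform with respect to $u$.

**Lemma 7.** The following identities of power series hold:
$$T_\alpha\big(b(\tfrac\alpha z-\partial_z)f\big)=\xi\,T_\alpha f,\qquad T_\alpha(f/z)=\xi\,T_{\alpha+1}f, \tag{11}$$
$$T_{\alpha_1+\alpha_2}(f_1f_2)(\xi)=\int_0^1\prod_{i=1}^2s_i^{\alpha_i-1-\kappa s_i\xi}\,T_{\alpha_i}f_i(s_i\xi)\,ds_1\qquad(s_2=1-s_1), \tag{12}$$
$$\hat\psi(\eta)=\int_0^1A_\eta(s)\,\frac{(1-s)^{\kappa s\eta-1/3}}{\Gamma(\kappa s\eta+2/3)}\,ds. \tag{13}$$

*Proof.* The definitions make sense for any real series $b=1-\kappa/z+\cdots$. Each Taylor coefficient in (11)–(13) depends on finitely many coefficients of $b,f,f_1,f_2$. So we may assume that these are polynomials in $1/z$.

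Then $\chi$ converges near infinity. The function $z^{-\alpha}f$ is holomorphic in $w$, and is $O(|w|^{-\alpha})$, for large $w$ with $|\arg w|\le3\pi/4$. It is therefore the Laplace transform, in the variable $w$, of
$$\frac1{2\pi i}\int z^{-\alpha}f\,e^{\xi w}dw=\frac1{2\pi i}\int e^{\xi z}z^{\kappa\xi-\alpha}\sum_je_j(\xi)z^{-j}\,dz=\xi^{\alpha-1-\kappa\xi}\,T_\alpha f(\xi)\qquad(\xi>0).$$
The contours bound the sector, and the last step is Hankel's formula for $1/\Gamma$. Now (11) and (12) are the usual rules for the Laplace transform, because $-\partial_w=-b\,\partial_z$.

Put $\varphi(\xi)=\xi^{-2/3-\kappa\xi}A(\xi)$. For large $u>0$ we have
$$\psi(u)=\int_0^\infty\varphi(\xi)e^{-\xi u}u^{-\kappa\xi-2/3}d\xi.$$
Write the power of $u$ as a Laplace integral and apply Fubini's theorem. This gives
$$\hat\psi(\eta)=\int_0^\eta\varphi(\xi)\frac{(\eta-\xi)^{\kappa\xi-1/3}}{\Gamma(\kappa\xi+2/3)}\,d\xi, \tag{14}$$
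which is (13) after the substitution $\xi=s\eta$. ∎

**Lemma 8.** $A$ and $B$ are holomorphic on $\Omega$. If $\hat b$ extends smoothly to the closed segment $[0,\sigma]$, where $\sigma=\pm1$, then $A$ and $B$ extend continuously to it.

*Proof.* Let $f=1$ or $f=b$. Let $P(\xi,\eta)$ be the Borel transform of $fe^{\xi\chi}/b$, with Borel variable $\eta$ and parameter $\xi$. It is obtained from $\hat b$ by a geometric convolution series, the formula $\hat\chi=\big(\kappa-\widehat{1/b}\,\big)/\eta$, and an exponential convolution series.

On a star-shaped compact set, an $m$-fold convolution power is $O(C^m/(m-1)!)$. So $P$ is holomorphic on $\mathbb C\times\Omega$. For a $C^1$ function on a segment, the $C^1$ norm of the $m$-fold power is $O(C^m/(m-2)!)$. So under the smoothness hypothesis, $P$ and $\partial_\eta P$ are continuous on $\mathbb C\times[0,\sigma]$.

For small $\xi$, the Beta integral gives
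$$T_\alpha f(\xi)=\frac1{\Gamma(\alpha-\kappa\xi)}+\xi\int_0^1P(\xi,s\xi)\frac{(1-s)^{\alpha-\kappa\xi-1}}{\Gamma(\alpha-\kappa\xi)}\,ds.$$
Repeated integration by parts continues this expression to $\Omega$. On $[-1,1]$ we have $\alpha-\kappa\xi\ge-\frac13$ for $\alpha\in\{\frac13,\frac23\}$. One integration by parts therefore suffices there, and it gives the continuity. ∎

By (11), $T_{1/3}(g(D_1)1)=gA$. Applying $T_{2/3}$ to (2) gives
$$B(\xi)=\int_0^1H\big(s\xi,(1-s)\xi\big)\,A_\xi(s)A_\xi(1-s)\,ds. \tag{15}$$
Since $D_11=b/(3z)$, (11) also gives $3A=T_{4/3}b$. Apply (12) to $b=b\cdot1\cdot1$, with $\frac43=\frac23+\frac13+\frac13$:
$$3A(\xi)=\int_{\substack{s_i>0\\ s_1+\dots+s_4=1}}H(s_1\xi,s_2\xi)\prod_{i=1}^4A_\xi(s_i)\,ds_1ds_2ds_3. \tag{16}$$
Both identities extend to $\Omega$ by analytic continuation.

For $-1<\xi<1$ the kernel in (16) is positive, because all its Gamma functions have positive arguments. The function $A$ is real there, and $A(0)=1/\Gamma(1/3)>0$. At a real zero of smallest modulus, the right side of (16) would be positive. Hence $A>0$ on $(-1,1)$.

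Suppose that $s_\sigma=0$. By Proposition 5 and Lemma 8, $A$ and $B$ extend continuously to $[0,\sigma]$. Fatou's lemma in (16) gives $A(\sigma)>0$. So $A$ has a positive lower bound on $[0,\sigma]$. By (15), for some $\varepsilon>0$ and all $\xi$ between $0$ and $\sigma$,
$$B(\xi)\ge\varepsilon\,k(\xi)\int_0^1g(s\xi)\,g((1-s)\xi)\,ds .$$

- As $\xi\uparrow1$, we have $k(\xi)\to+\infty$, while the integral tends to $\int_0^1s(1-s)\,ds=\frac16$.
- As $\xi\downarrow-1$, we have $k(\xi)\to1$. The integral tends to $+\infty$ by Fatou's lemma, since $g(-s)g(s-1)=1/(s(1-s))$.

In either case $B$ is unbounded on $[0,\sigma]$, which is a contradiction. Thus $s_\pm\ne0$, and Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

By complex conjugation it suffices to treat the upper quadrant. Let $\delta\le\theta\le\pi/2$. All constants below are uniform in $\theta$.

Stirling's formula gives bounded real numbers $\tau_\theta$ such that
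$$|g(re^{i\theta})|\asymp\exp(2r\log r\,\cos\theta+\tau_\theta r)\qquad(r\ge0).$$
We have
$$H(x,y)=\frac{g(x)g(y)}{(1+x+y)\,g(x+y)}$$
and $r\log r+r'\log r'\le(r+r')\log(r+r')$. Since $\cos\theta\ge0$, the function $H(x,y)$ is bounded for $x,y\in e^{i\theta}\mathbb R_+$.

Let $\varphi(\xi)=\xi^{-2/3-\kappa\xi}A(\xi)$ and $m(r)=e^{-\Lambda r}|\varphi(re^{i\theta})|$, where $\Lambda>0$. Equation (16) gives
$$r\,m(r)\le C_0\,m^{*4}(r),$$
with $C_0$ independent of $\Lambda$. Choose $\varepsilon>0$ with $C_0(2\varepsilon)^3\le\frac14$. Then choose $\Lambda$ so large that $\int_0^1m\le\varepsilon$.

For $\rho\ge1$, the function $I(\rho)=\int_0^\rho m$ satisfies $I\le\varepsilon+C_0I^4$. It is continuous and cannot take the value $2\varepsilon$. Hence $\int_0^\infty m\le2\varepsilon$.

In $m^{*4}(r)$, at least one of the four arguments is $\ge r/4$. So for $r\ge4$,
$$m(r)\le\frac{4C_0(2\varepsilon)^3}r\sup_{[1,r]}m\le\frac14\sup_{[1,r]}m.$$
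Therefore $\sup_{r\ge1}m=\sup_{[1,4]}m$, and
$$|\varphi(\xi)|\le C|\xi|^{-2/3}e^{\Lambda|\xi|}\qquad(\delta\le\arg\xi\le\pi/2).$$

Formula (13) shows that $\hat\psi$ converges near $0$ and continues to the quadrant, where it is given by (14). For $\xi\in[0,\eta]$, Stirling's formula gives
$$\left|\frac{(\eta-\xi)^{\kappa\xi}}{\Gamma(\kappa\xi+2/3)}\right|\le C\Big(\frac{|\eta|}{|\xi|}\Big)^{\kappa\operatorname{Re}\xi}e^{C|\xi|}\le Ce^{C'|\eta|}.$$
So $\hat\psi$ is exponentially bounded on every closed subsector of the open quadrant. In other words, $\psi$ is 1-summable in the arc of directions $(0,\pi/2)$.

We now use two standard facts [12, §§13 and 17].

- Series that are 1-summable in an open arc form a differential algebra, closed under substitution into convergent power series.
- Formal maps $u\mapsto u+\phi(u)$, with $\phi$ such a series, form a group under composition. This group preserves the algebra.

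Hence $z=u\,(u\psi)^{-3}$ is a summable formal map, and so is its inverse $u(z)$. It follows that
$$b=\frac1{dw/dz}=\frac1{(1+\kappa/u(z))\,u'(z)}$$
is 1-summable in $(0,\pi/2)$. So is $\gamma=b/(3z)$, which proves Theorem 3. ∎
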